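\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tL}{\tilde L}
\newcommand{\tR}{\tilde R}
\newcommand{\tP}{\tilde P}
\newcommand{\tv}{\tilde v}
\newcommand{\he}{\hat\eta}
\newcommand{\cD}{{\cal D}}

\begin{document}
\title{Walks of crowded molecular motors in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molecular motors which bind to a filament, walk along it and unbind again are
studied at finite concentration, where they exclude each other. Two quantities
are followed: the position of a labeled motor and the excess density created by
one added motor. Both are proved to obey the law of a single motor with
renormalized rates, up to an error which is bounded uniformly in time. This
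gives the exact asymptotic drift in two and three dimensions and, in two
dimensions, the probability distribution and the enhanced diffusion coefficient,
for all concentrations. These depend on the filament only through its stationary
current. The excess density drifts against the motors if the filament is more
than half filled, and the superdiffusion of one-dimensional traffic is absent.
\end{abstract}

\section{Introduction}

A molecular motor walks along a filament for a limited time only. It then
unbinds and diffuses through the solution until it meets the filament again
\cite{howard}. Since the excursions can be arbitrarily long, its average
displacement grows as $\sqrt t$ in two dimensions and as $\ln t$ in three, as
first found from scaling arguments and simulations \cite{ajdari,lkn}.
Nieuwenhuizen, Klumpp and Lipowsky solved the corresponding lattice model
exactly and showed that diffusion parallel to the filament is strongly enhanced
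\cite{nkl02}. They later gave the full derivation and included a variable
sticking probability \cite{nkl04}. The leading behavior also follows from the
statistics of returns to the filament \cite{knl05}.

All these solutions describe motors which do not interact. However, the
attraction which makes the enhancement large also fills the filament, even if
the solution is dilute. The model with mutual exclusion was introduced in
\cite{lkn}, and its homogeneous stationary state is known exactly \cite{kl03}.
Other properties of this and of related models have been studied mainly by mean
field theory and simulation \cite{kl03,pff,curatolo}. Further results exist for
stationary correlations around a driven bond \cite{sadhu} and for the
hydrodynamic limit of symmetric exclusion in a bulk coupled to a surface
\cite{alfaro}. To our knowledge, no exact law is known for the time-dependent
walks of interacting motors in an unbounded solution.

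Mean field theory cannot be taken for granted here. On an isolated filament, it
misses the growth $\sim t^{4/3}$ of the variance of a density perturbation
\cite{bks,bs}. If a two-dimensional lattice gas is driven everywhere, its
diffusion coefficient still diverges as $(\ln t)^{2/3}$ \cite{bks,yau}.

In this work, we extend the long-time laws of \cite{nkl02,nkl04} to
{\em arbitrary concentration}, without any closure approximation. The main
result is the comparison (\ref{main1})--(\ref{main2}) between the many-motor
system and a single motor. Its consequences are the explicit laws
(\ref{mean2})--(\ref{Dpar}) for $d=2$ and (\ref{mean3})--(\ref{expo}) for $d=3$.
We use Mori's projection \cite{mori} and resolvent bounds of the kind developed
for homogeneous exclusion processes \cite{kv,ly,svy}, where transience leads to
normal diffusion for $d\ge3$. The new ingredient is the inequality (\ref{pair})
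for pairs of motors at a filament, which holds already for $d=2$.

\section{Lattice model}

Consider sites $x=(n,a)$ with integer $n$, in dimension $d\ge2$. The transverse
label $a$ is either a solution site $m\in\mathbb Z^{d-1}\setminus\{0\}$ or one
of $k$ binding sites $b_1,\dots,b_k$. The latter are located at $m=0$ and
represent the protofilaments. Each site holds $\eta_x=0$ or $1$ motors. Time is
continuous, and a motor jumps from $x$ to an empty site $y$ with rate $w(x,y)$.

Between neighboring solution sites, $w=D$. On protofilament $j$, the forward and
backward rates are $\alpha_j$ and $\beta_j$, with $\alpha_j+\beta_j>0$ and
velocity $v_j=\alpha_j-\beta_j$. A motor at $(n,m)$ with $|m|=1$ binds to
$(n,b_j)$ with rate $\kappa_j>0$, and the reverse jump has rate
$\epsilon_j\kappa_j>0$. Side steps from $(n,b_i)$ to $(n,b_j)$ may occur with
rates which satisfy $\zeta_{ij}/\epsilon_i=\zeta_{ji}/\epsilon_j$. Two sites
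connected by a jump form a {\em filament bond} if at least one of them is a
binding site. The model of \cite{nkl02} corresponds to $k=1$ and
$\kappa_1=D=1/2d$.

For any density $0<\rho<1$ in the solution, let $\nu$ be the product measure
with density $\rho_x=\rho$ on solution sites and $\rho_x=\rho_j$ on
protofilament $j$. Its densities and its current are
\begin{equation}
\rho_j=\frac{\rho}{\rho+\epsilon_j(1-\rho)}\qquad{\rm and}\qquad
J(\rho)=\sum_j v_j\,\rho_j(1-\rho_j).
\label{J}
\end{equation}
As in \cite{kl03}, $\nu$ is stationary: the steps along each protofilament
preserve a uniform product measure, and all other jumps obey detailed balance.

We probe this state in two ways, starting from the binding site $o=(0,b_1)$.
The first probe is a {\em pulse}. Its distribution $P_x(t)$ is the average of
$\eta_x(t)$ for $\eta_o(0)=1$ minus the same average for $\eta_o(0)=0$. Up to
normalization, this is the density correlation function. If both systems use the
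same jump attempts, they differ at a single site $X$, the second class particle
\cite{liggett}. It jumps from $x$ to $y$ with rate
$w(x,y)(1-\eta_y)+w(y,x)\eta_y$, and $P_x(t)$ is its probability distribution.

The second probe is a {\em label} attached to the motor at $o$, with $\nu$
conditioned on $\eta_o=1$. Its position and distribution are again called $X$
and $P_x(t)$. Here we adopt the convention that motors on neighboring solution
sites trade places with rate $D$. This leaves the dynamics of $\eta$ unchanged
and lets an unbound label diffuse freely. No passing is allowed across filament
bonds.

\section{Effective walk of a single motor}

Define a single random walker with rate $D$ between solution sites and with the
rates
\begin{equation}
\tilde w(x,y)=w(x,y)(1-\rho_y)+w(y,x)\rho_y\quad\mbox{(pulse)},\qquad
\tilde w(x,y)=w(x,y)(1-\rho_y)\quad\mbox{(label)}
\end{equation}
on filament bonds. Its generator is $\tL$, and its distribution, starting from
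$o$, is $\tP_x(t)$. It has the stationary weights $c_x=\rho_x(1-\rho_x)$ for the
pulse and $c_x=\rho_x$ for the label, and it obeys detailed balance on all
transverse bonds. Its bound velocities are $\tv_j=v_j(1-2\rho_j)$ and
$\tv_j=v_j(1-\rho_j)$, respectively. Let $c$ and $c_j$ be the weights in the
solution and on protofilament $j$. Two parameters will survive at large times,
\begin{equation}
K\equiv\sum_j\frac{c_j}{c}\qquad{\rm and}\qquad
U\equiv\sum_j\frac{c_j\tv_j}{c}=
\begin{cases}\dd J/\dd\rho&\mbox{(pulse)}\\ J/\rho&\mbox{(label)},\end{cases}
\label{KU}
\end{equation}
where we used $\dd\rho_j/\dd\rho=\rho_j(1-\rho_j)/[\rho(1-\rho)]$.

For $p=(r,q)\in[-\pi,\pi]^d$, let $P(p,t)=\sum_x e^{irn+iq\cdot m}P_x(t)$, and
let $P_b(r,t)$ be the same sum over the binding sites only. Laplace transforms
are indicated by the argument $s$, and $\lambda\equiv2D\sum_i(1-\cos p_i)$.
Throughout, $C$ and the constants in $O(\cdot)$ depend only on $d$, $k$, $\rho$
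and the rates.

Our main result states that, {\em for both probes, all $p$ and all complex $s$
with $\re s>0$},
\begin{equation}
|P_b(r,s)-\tP_b(r,s)|\le\frac{C}{(1+|s|)^2}\,,\qquad
|P(p,s)-\tP(p,s)|\le\frac{C\,|p|}{(1+|s|)\,|s+\lambda|}\,,
\label{main1}
\end{equation}
{\em and, for all times $t$},
\begin{equation}
|P(p,t)-\tP(p,t)|\le C\,|p|\,\ln(2+1/|p|).
\label{main2}
\end{equation}
Thus, up to a logarithm, all correlations between the motors have no more effect
than a shift by a fixed number of lattice sites. The next three sections contain
the proof.

\section{Coupling to pairs of motors}

Let $L$ be the generator of the many-motor process, and let
$\he_x\equiv\eta_x-\rho_x$. For the pulse, we use observables $h(\eta)$ with the
scalar product defined by $\nu$, and we set $e_x=\he_x$. For the label, we use
observables $h(X,\eta)$ with the stationary weight $\eta_X\nu$, and we set
$e_x=\delta_{X,x}$. In both cases, $\la e_x,e_y\ra=c_x\delta_{xy}$ and
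$P_x(t)=\la e_o,e^{tL}e_x\ra/c_o$. The adjoint $L^*$ is obtained by
interchanging $\alpha_j$ and $\beta_j$.

Functions $\phi_x$ of one site, with the scalar product weighted by $c_x$, are
embedded via $I\phi\equiv\sum_x\phi_xe_x$. Inserting $\eta_x=\rho_x+\he_x$ into
the jump rates gives
\begin{equation}
L\,I\phi=I\tL\phi+Q\phi\qquad{\rm with}\qquad
Q\phi\equiv-{\sum_{x,y}}'w(x,y)\,(\phi_y-\phi_x)\,e_x\he_y\,,
\label{Q}
\end{equation}
where the prime restricts the sum to ordered filament bonds. For the pulse, the
constant term vanishes by stationarity, and the quadratic terms from solution
bonds cancel in pairs. The observable $Q\phi$ is orthogonal to all $e_x$.
Likewise, $L^*I=I\tL^*+Q'$, where $Q'$ has $\alpha_j$ and $\beta_j$
interchanged.

Let $R=(s-L)^{-1}$ and $\tR=(s-\tL)^{-1}$. For square summable $f$ and $g$, put
$\phi=\tR f$ and $\psi=\tR^*g$. Then (\ref{Q}) gives $RIf=I\phi+RQ\phi$ and
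$R^*Ig=I\psi+R^*Q'\psi$. Since $\la I\psi,Q\phi\ra=0$, we obtain the exact
relation
\begin{equation}
\la Ig,R\,If\ra-\la g,\tR f\ra=\la Q'\psi,R\,Q\phi\ra .
\label{mori}
\end{equation}
The right hand side is controlled by the inequality
\begin{equation}
{\sum_{x,y}}'|\la e_x\he_y,h\ra|^2\le C\,\re\la h,-Lh\ra ,
\label{pair}
\end{equation}
which is derived in the next section. To apply it, define
$\Gamma(\phi)^2\equiv\sum'|\phi_y-\phi_x|^2$ and take $h=RQ\phi$. The
Cauchy--Schwarz inequality gives
\[
\re\la h,-Lh\ra\le\re\la h,Q\phi\ra\le C\,\Gamma(\phi)\,[\re\la h,-Lh\ra]^{1/2},
\]
so that $\re\la h,-Lh\ra\le C\,\Gamma(\phi)^2$. A second use of (\ref{pair})
leads to
\begin{equation}
|\la Q'\psi,R\,Q\phi\ra|\le C\,\Gamma(\psi)\,\Gamma(\phi).
\label{GG}
\end{equation}

\section{Escape of a pair from the filament}

Apart from translations along the filament, two motors have $2d-1\ge3$
coordinates, and a random walk in three dimensions is transient. We now turn
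this observation into a proof of (\ref{pair}). It suffices to consider local
observables, which depend on finitely many $\eta_x$ and vanish for all but
finitely many $X$. These form a core of $L$, since the rates are bounded and of
finite range \cite{liggett}.

For a bond $B$, let $\sigma_B$ exchange the contents of its two ends, including
the label. Put $\nabla_Bh=h\circ\sigma_B-h$ if this exchange is an allowed move,
and $\nabla_Bh=0$ otherwise. By stationarity, $\re\la h,-Lh\ra$ is half the
average, over all moves, of the rate times the squared change of $h$. Therefore
\begin{equation}
\cD(h)\equiv\sum_B\|\nabla_Bh\|^2\le C\,\re\la h,-Lh\ra ,
\label{diss}
\end{equation}
where $B$ runs over the bonds with at least one end in the solution.

There are finitely many types of ordered filament bonds. Fix one type, and let
$(x,y)$ be its translate by $n$. Let $W_n(\eta)$ be the bounded factor which
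changes the density of $\nu$ to $\rho$ at the binding sites among $x$ and $y$.
The weight $W_n\nu$ is then uniform on the set which consists of $x$, $y$ and
the solution. For distinct sites $u$ and $u'$ in this set, define
\begin{equation}
H_n(u,u')\equiv\la F_{n,u,u'},h\ra\qquad{\rm with}\qquad
F_{n,u,u'}\equiv W_n\,e^0_u\,(\eta_{u'}-\rho),
\end{equation}
where $e^0_u=\eta_u-\rho$ for the pulse and $e_u^0=\delta_{X,u}$ for the label.
At a binding site $z$, the factor of $W_n$ turns $\eta_z-\rho$ into a multiple
of $\he_z$. Thus $H_n(x,y)$ is a fixed nonzero multiple of $\la e_x\he_y,h\ra$,
and we have to show that $\sum_n|H_n(x,y)|^2\le C\cD(h)$.

Suppose that one member of the pair $(u,u')$ moves across a bond $B$ which lies
in the uniform set and does not contain the other member. The exchange
$\sigma_B$ preserves the uniform weight, so $H_n$ changes by
\begin{equation}
\Delta H_n=\la F_{n,u,u'},\,h\circ\sigma_B-h\ra .
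\label{step}
\end{equation}

First, we move the pair into the solution. If $x$ or $y$ is a solution site, we
choose the $m_1$-axis to point towards it. At most two unbinding steps bring one
member to $m_1=1$ and the other to $m_1=-1$. Each step satisfies
$|\Delta H_n|\le C\cD_B^{1/2}$, where $\cD_B$ is the part of $\cD(h)$ from the
cross-section which contains $B$. This follows directly from (\ref{step}),
except when the label has to move to an occupied site $z_1$.

In that case, let $z_1,z_2,\dots$ be the sites of the ray which leaves the
filament through $z_1$, and let $z_l$ be the first empty one. This event has
weight at most $C\rho^l$. Shift the hole from $z_l$ to $z_1$, let the label
unbind, exchange $z_1$ and $z_2$, let the motor now at $z_1$ bind, and shift the
hole from $z_1$ back to $z_l$. These $2l+1$ allowed moves produce $\sigma_B$,
and all intermediate weights agree up to a bounded factor. The Cauchy--Schwarz
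inequality gives
$|\Delta H_n|\le C\sum_l l\rho^{l/2}\cD_B^{1/2}\le C\cD_B^{1/2}$, as claimed.
The sum of $|\Delta H_n|^2$ over $n$ and over the unbinding steps is therefore
at most $C\cD(h)$.

Second, we let the pair separate within the $(n,m_1)$-plane. Starting from
$(n_+,1)$ and $(n_-,-1)$, the two members take the positions
\begin{equation}
(n_+,\,1+i_1)\qquad{\rm and}\qquad(n_-+i_2,\,-1-i_3)\qquad
{\rm with}\quad i_1,i_2,i_3\ge0 .
\end{equation}
Since $h$ is local, $H_n$ is a finitely supported function on this octant.
Transience of $\mathbb Z^3$ is equivalent to the inequality
$|H(0)|^2\le C\sum_{\rm edges}|\Delta H|^2$ for all finitely supported $H$
\cite{lp}. By reflection, the same inequality holds on the octant.

It remains to sum over $n$. The position of the upper member determines $n$, so
no pair occurs twice. Observables $F_{n,u,u'}$ which belong to different pairs
are orthogonal. Indeed, $W_n$ depends on binding sites only, so their product
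either vanishes or contains an independent factor $\eta_z-\rho$ of mean zero.
Their norms are bounded, and all exchanges within the solution are allowed. For
a fixed solution bond $B$, Bessel's inequality thus bounds the sum of
$|\Delta H_n|^2$, over all $n$ and all octant edges which use $B$, by
$C\|\nabla_Bh\|^2$. Summing over $B$ gives $C\cD(h)$. Together with the
unbinding steps and (\ref{diss}), this proves (\ref{pair}).

\section{Gradients close to the filament}

On functions $e^{irn}\phi_a$, the generator $\tL$ acts as
$\tL_r=\tL_\perp-\Lambda_a$, where $\tL_\perp$ contains the transverse jumps and
is self-adjoint. In the solution, $\Lambda_a=2D(1-\cos r)$. On protofilament
$j$, $\Lambda_a$ is a positive multiple of $1-\cos r$ plus the term
$-i\tv_j\sin r$. Let $A$ consist of the $b_j$ and the sites with $|m|=1$, and
define
\[
\Phi\equiv\max_{a\in A}|\phi_a|\qquad{\rm and}\qquad
\gamma(\phi)\equiv\max_{a,a'\in A}|\phi_a-\phi_{a'}|+|r|\,\Phi .
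\]
Let $f$ be supported on $A$, with $|f|\le1$, and invariant under permutations
and sign changes of the components of $m$. We claim that
$\phi=\tR_rf\equiv(s-\tL_r)^{-1}f$ satisfies
\begin{equation}
\Phi\le\frac{C}{|r|+|s|^{1/2}+|s|}\qquad{\rm and}\qquad
\gamma(\phi)\le\frac{C}{1+|s|}\,.
\label{grad}
\end{equation}

For large $|s|$, this holds because $\tL_r$ is bounded. For $|s|\le C$, let
$E=\re\la\phi,-\tL_r\phi\ra$. This quantity controls both $r^2\|\phi\|^2$ and
the squared transverse gradients. Summing the increments of $|\phi_a|^2$ along a
ray gives $\Phi^2\le C\|\phi\|E^{1/2}$. The real part of
$\la\phi,(s-\tL_r)\phi\ra=\la\phi,f\ra$ gives $E\le C\Phi$, and hence
$|r|\Phi^2\le CE\le C\Phi$. The full equation now gives
$|s|\,\|\phi\|^2\le C\Phi$, and hence $|s|^{1/2}\Phi^2\le C\Phi$. This is the
first bound in (\ref{grad}).

In particular, $(|s|+|r|)\Phi\le C$, so the equations at the binding sites read
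$(\tL_\perp\phi)_{b_j}=O(1)$. By symmetry, $\phi$ has a common value $\phi_1$ at
all sites with $|m|=1$. The matrix which acts on the $k$ differences
$\phi_{b_j}-\phi_1$ is the generator of a chain which ends upon unbinding, and
is therefore invertible. This gives the second bound. Both bounds also apply to
$\tR_r^*$, which differs only by the signs of the $\tv_j$ and of ${\rm Im}\,s$.

Now insert the wave packets $f_{(n,a)}=\xi_nF_a$ and
$g_{(n,a)}=\xi_n\delta_{a,b_1}$ into (\ref{mori}) and (\ref{GG}). By translation
invariance, all terms become integrals of continuous functions of $r$ against
the power spectrum of $\xi$. Concentrating this spectrum at one value of $r$, we
find
\begin{equation}
\Big|\sum_xe^{irn}F_a\,[P_x(s)-\tP_x(s)]\Big|
\le C\,\gamma(\tR_r^*\delta_{b_1})\,\gamma(\tR_rF)
\le\frac{C\,\gamma(\tR_rF)}{1+|s|}\,.
\label{packet}
\end{equation}
By truncation, this extends from finitely supported to bounded $F$. Taking $F$
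to be the indicator of the binding sites gives the first part of (\ref{main1}).

For the second part, let $F$ be the average of $e^{iq\cdot m}$ over the
symmetries of the cross-section, under which $P_x$ and $\tP_x$ are invariant.
Then $F=1+O(q^2)$ on $A$, and
\begin{equation}
(s-\tL_r)F=(s+\lambda)F+f'\qquad{\rm with}\qquad
f'_a=-ir\sum_j\tv_j\delta_{a,b_j}+O(p^2),
\label{wave}
\end{equation}
where $f'$ is supported on $A$. Thus $\tR_rF=(F-\tR_rf')/(s+\lambda)$, and
(\ref{grad}) gives $\gamma(\tR_rF)\le C|p|/|s+\lambda|$. This completes
(\ref{main1}). Finally, we invert the Laplace transform along $s=1/t+iy$. Since
$\int\dd y/[(1+|y|)(\lambda+|y|)]\le C\ln(2+1/\lambda)$, we obtain
(\ref{main2}).

The error in $P_b$ cannot be replaced by one which vanishes for small $s$. Take
the pulse with $k=1$, $v_1=0$, $\epsilon_1\ne1$, $r=0$ and real $s$. Then $L$ is
self-adjoint, and (\ref{mori}) with $g=f$ is at least
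$\|Q\phi\|^4/\la Q\phi,(s-L)Q\phi\ra$. Per unit length, this is bounded below by
a multiple of $(\phi_{b_1}-\phi_1)^2$, which has a positive limit as $s\to0$ by
the equation at the binding site.

\section{Transforms in closed form}

Let $G_m=\int\dd^{d-1}q\,(2\pi)^{1-d}e^{-iq\cdot m}/(s+\lambda)$ be the Green
function without a filament, and let $G(r,s)\equiv G_0$. The free walk is a
special case of the walks considered above, so $G_m$ obeys (\ref{grad}). Write
$\tP_a$ for the Fourier--Laplace transform of $\tP_{(n,a)}(t)$ with respect to
$n$ and $t$. For any bounded $F$,
\begin{equation}
F_{b_1}=\sum_a\tP_a\,[(s-\tL_r)F]_a .
\label{dual}
\end{equation}
Let $|s|\le1$. The bounds (\ref{grad}) for $\tR_r^*$ show that
$\tP_a=(c_a/c)Z+O(1)$ on $A$, with a common amplitude $Z$ which satisfies
$|Z|\le C/(|r|+|s|^{1/2})$.

Choose $F=G_m$, with $F=G$ on the binding sites. Then $(s-\tL_r)F$ is bounded
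and supported on $A$. In its sum with the weights $c_a/c$, the operator
$\tL_\perp$ drops out, and this sum equals $1-iUrG+O((|s|+r^2)|G|)$. Thus
(\ref{dual}) becomes
\begin{equation}
(1-iUrG)\,Z=G+O(1).
\label{Z}
\end{equation}
Next, insert (\ref{wave}) into (\ref{dual}), which gives
$(s+\lambda)\tP(p,s)=1+iUrZ+O(|p|+p^2|s|^{-1/2})$. For real $0<s\le1$, one has
$|1-iUrG|\ge1$. Using (\ref{main1}), we arrive at
\begin{equation}
P_b(r,s)=\frac{KG}{1-iUrG}+O(1),\qquad
(s+\lambda)\,P(p,s)=\frac{1}{1-iUrG}+O\Big(|p|+\frac{p^2}{\sqrt s}\Big)
\label{closed}
\end{equation}
for the interacting system.

Let $N_0(t)$ be the probability that the probe is bound, $T_b(t)$ its integral
from $0$ to $t$, and $\overline n(t)$ the average position. For the effective
walk, the Laplace transform of the average position is
$\sum_j\tv_j\tP_{b_j}/s$ at $r=0$. We use (\ref{Z}) at $r=0$, and (\ref{main1})
to first order in $r$. For all complex $s$ with $\re s>0$, this gives
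\begin{equation}
T_b(s)=\frac{KG(0,s)}{s}+O\Big(\frac{1}{|s|+|s|^2}\Big),\qquad
\overline n(s)=\frac{UG(0,s)}{s}+O\Big(\frac{1}{|s|+|s|^2}\Big),
\label{means}
\end{equation}
where the range $|s|>1$ is covered by (\ref{grad}).

\section{2-dimensional case ($d=2$)}

Here $G(0,s)=1/\sqrt{s(s+4D)}$. Inversion of (\ref{means}) along $\re s=1/t$
leads to
\begin{equation}
T_b(t)=K\sqrt{\frac{t}{\pi D}}+O(\ln t)\qquad{\rm and}\qquad
\overline n(t)=U\sqrt{\frac{t}{\pi D}}+O(\ln t)
\label{mean2}
\end{equation}
for large $t$.

To find the probability distribution, we scale $p\sim T^{-1/2}$ and $s\sim1/T$
with large $T$. With $s'\equiv s+Dr^2$, the relations (\ref{closed}) become
\begin{equation}
P_b(r,s)\approx\frac{K}{2\sqrt{Ds'}-iUr}\qquad{\rm and}\qquad
P(p,s)\approx\frac{2\sqrt{Ds'}}{(s'+Dq^2)\,(2\sqrt{Ds'}-iUr)}\,.
\label{scal}
\end{equation}
The second limit also holds at fixed times. By (\ref{main2}), it suffices to
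check this for the effective walk. According to (\ref{wave}),
$|\partial_t\tP(p,t)|$ is at most $Cp^2$ plus $C|p|$ times the probability to be
in $A$. By (\ref{grad}) and the Markov property, the average time spent in $A$
during any interval of length $t$ is at most $C(1+\sqrt t)$. The rescaled
characteristic functions are thus equicontinuous in time, and they converge
together with their Laplace transforms.

The second expression in (\ref{scal}) is inverted by using the Laplace transform
$\exp[-(|m|+2D\ell)\sqrt{s/D}]$ of the density $\Pi$ below. On the scale
$\sqrt t$, the position of the probe converges in distribution to $(n,m)$ with
\begin{equation}
n=U\ell+\sqrt{2Dt}\;{\cal N},\qquad
\Pi(\ell,m,t)=\frac{|m|+2D\ell}{\sqrt{4\pi Dt^3}}\,
\exp\Big[-\frac{(|m|+2D\ell)^2}{4Dt}\Big].
\label{law2}
\end{equation}
Here $\Pi$ is the joint density of $\ell\ge0$ and $m$, and $\cal N$ is an
independent standard Gaussian variable. The density $\Pi$ is L\'evy's law for a
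Brownian motion and its local time. The first expression in (\ref{scal}) shows
that the bound probes are described by $K\,\Pi(\ell,0,t)$, in the sense of weak
convergence in $n$ and $t$ together.

\section{Variance and diffusion coefficient}

In order to pass from the distribution to its moments, we bound the number
$S(t)$ of steps which the probe makes along the filament. After each such step,
and {\em for any configuration of the other motors}, the probe reaches the
solution before its next step with probability at least $1/C$. For the pulse,
the unbinding rate is bounded below. The label has just left a hole behind. If
the adjacent solution site $z$ is occupied, the motor at $z$ can move to the
solution site next to this hole, which, if necessary, is first emptied into the
hole. At most three prescribed moves thus unbind the label, and all competing
rates are bounded.

In the solution, both probes perform a simple random walk. It avoids the
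filament for a further time $t\ge2$ with probability at least $1/(C\sqrt t)$ in
$d=2$ and $1/(C\ln t)$ in $d=3$ \cite{spitzer}. Hence $S(t)$ is dominated by a
geometric variable with mean $C\sqrt t$ or $C\ln t$, respectively.

Now write $n=n_b+n_{ub}$ for the displacements made on and off the filament.
Then $|n_b|\le S$, and $n_{ub}$ is a symmetric walk which has run for a time of
at most $t$. All moments of $n/\sqrt t$ are therefore bounded, and they converge
to those of (\ref{law2}). Since $\overline\ell=\sqrt{t/\pi D}$ and
$\overline{\ell^2}=t/2D$, the parallel diffusion coefficient in $d=2$ is
\begin{equation}
D_\parallel\equiv\lim_{t\to\infty}\frac{\Delta n^2(t)}{2t}
=D+\frac{\pi-2}{4\pi}\,\frac{U^2}{D}\,.
\label{Dpar}
\end{equation}
It is finite at every concentration, in contrast to the one-dimensional system
and to the two-dimensional system driven everywhere.

\section{3-dimensional case ($d=3$)}

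Now $G(0,s)=\ln(1/s)/4\pi D+O(1)$ for small real $s$. By (\ref{closed}), the
difference $N_0(s)-N_0(2s)$ is bounded. Since $N_0(t)\ge0$, this implies
$\int_t^{2t}N_0\,\dd t'\le C$ for all $t$. Summation over dyadic intervals gives
\begin{equation}
\int_0^\infty\dd t'\,\big|\Theta(t-t')-e^{-t'/t}\big|\,N_0(t')\le C,
\label{dyadic}
\end{equation}
where $\Theta$ is the step function. The probe has no drift in the solution, so
$|\dd\overline n/\dd t|\le CN_0$. Thus $T_b(t)$ and $\overline n(t)$ differ from
$sT_b(s)$ and $s\overline n(s)$ at $s=1/t$ by bounded amounts, and
(\ref{means}) leads to
\begin{equation}
T_b(t)=\frac{K}{4\pi D}\ln t+O(1)\qquad{\rm and}\qquad
\overline n(t)=\frac{U}{4\pi D}\ln t+O(1).
\label{mean3}
\end{equation}
The bound on $S(t)$ gives $\Delta n^2=2Dt+O(\sqrt t\ln t)$ for both probes.

For the label, we can also determine the distribution of the walked distance
$n_b$. Give each of its forward and backward steps on the filament a factor
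$e^{\pm i\theta}$. In (\ref{Q}), this replaces $\phi_y$ by $e^{\pm i\theta}\phi_y$
on these bonds. The same factor appears in the squared changes of $h$ which make
up $\re\la h,-Lh\ra$. These bonds do not enter $\cD(h)$, so (\ref{diss}),
(\ref{pair}) and (\ref{GG}) remain valid. For the effective walk, $r$ is
replaced by $\theta$ on the filament and by $0$ in the solution.

Take real $s\le1$, $G=G(0,s)$ and $\theta=O(1/G)$. The modified resolvent is
dominated, entry by entry, by the one with $\theta=0$. This gives $\Phi\le CG$
in place of the first bound in (\ref{grad}). Hence $(s+|\theta|)\Phi\le C$,
which is all that was used for the second bound, and the error
$O(Z(s+\theta^2)G)$ in (\ref{Z}) is still bounded. The steps which led to
(\ref{closed}), now with $F=1$ in (\ref{wave}), give
\[
s\int_0^\infty\dd t\,e^{-st}\;\overline{e^{i\theta n_b(t)}}
=\frac{1}{1-iU\theta G}+O(\theta).
\]
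The left hand side describes $n_b$ at an exponentially distributed time with
mean $1/s$. By (\ref{dyadic}), replacing this time by its mean changes $n_b$ by
an amount whose average modulus is bounded. We conclude that
\begin{equation}
\frac{4\pi D\,n_b(t)}{\ln t}\;\longrightarrow\;\frac{J}{\rho}\,{\cal E}
\qquad{\rm and}\qquad
\frac{\Delta n_b^2(t)}{\ln^2t}\;\longrightarrow\;
\Big(\frac{J}{4\pi D\rho}\Big)^2,
\label{expo}
\end{equation}
where $\cal E$ is exponentially distributed with unit mean. The convergence of
the variance again follows from the bound on $S(t)$. For a single Markovian
walker, such exponential laws are classical \cite{dk}.

\section{Filaments with one or several protofilaments}

For $k=1$, with velocity $v_b$, bound density $\rho_b$ and
$\epsilon=\epsilon_1$, the expressions (\ref{J}) and (\ref{KU}) give
\begin{equation}
U_{\rm label}=\frac{v_b}{\epsilon}\,\frac{(1-\rho_b)^2}{1-\rho}
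\qquad{\rm and}\qquad
U_{\rm pulse}=\frac{v_b}{\epsilon}\,\frac{(1-\rho_b)^2(1-2\rho_b)}{(1-\rho)^2}\,.
\end{equation}
Both tend to $v_b/\epsilon$ for $\rho\to0$. With $D=1/2d$, we then recover from
(\ref{mean2}) and (\ref{mean3}) the displacements
$2v_b\sqrt t/(\epsilon\sqrt\pi)$ and $3v_b\ln t/(2\pi\epsilon)$ of
\cite{nkl02}. Likewise, (\ref{Dpar}) gives their enhancement
$(\pi-2)v_b^2/\pi\epsilon^2$, and (\ref{expo}) gives the leading term
$9v_b^2\ln^2t/4\pi^2\epsilon^2$ of their logarithmic correction.

For strong binding, these values apply only as long as $\rho\ll\epsilon$. At
$\rho=\epsilon/(1+\epsilon)$, the filament is half filled. In $d=2$, the
enhancement of the diffusion of a labeled motor is then reduced by a factor of
about 16, and that of a pulse vanishes. At higher concentrations, the pulse
drifts {\em backwards} although a labeled motor still drifts forwards. The
change of sign occurs at the same bound density as for density fluctuations in a
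tube \cite{kl03}. For small $\epsilon$, the backward drift is strongest at
$\rho_b\approx2/3$, where $U_{\rm pulse}\approx-v_b/27\epsilon$.

For several protofilaments, the contributions to $U$ simply add, even if their
velocities and binding strengths differ. The side stepping rates do not enter
the asymptotic laws, and the binding and unbinding rates enter only through
their ratios $\epsilon_j$.

To summarize, the walks of mutually excluding motors along a single filament
have been reduced, with controlled errors, to the walk of one motor. At every
concentration, the anomalous drift and the enhanced diffusion in two dimensions
are set by $J/\rho$ for a labeled motor and by $\dd J/\dd\rho$ for a density
pulse, and the same holds for the drift in three dimensions. Three questions
remain open. The constants are not uniform in $\epsilon$, so the crossover at
intermediate times is not described. In $d=3$, the $\ln^2t$ term has been
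obtained for the walked distance of the label, but not for the full variance.
Finally, the results for the label, unlike those for the pulse, rely on the
convention that unbound motors can pass each other. Without it, we expect the
self-diffusion coefficient of the solution to replace $D$, but we have not
proved this.

\end{document}
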